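\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=2.6cm]{geometry}
\newtheorem{thm}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}[proposition]{Lemma}
\newtheorem{definition}[proposition]{Definition}
\newtheorem{hyprc}{Hypothesis}
\renewcommand{\thehyprc}{RC\arabic{hyprc}}
\newcommand{\qed}{\hfill$\blacksquare$\medskip}
\newcommand{\C}{\mathbf{C}}
\newcommand{\A}{\mathcal{A}}

\title{A short proof of the renormalizability of\\
SU(2) Yang--Mills theory with Flow Equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short, self-contained proof of the theorem of Efremov, Guida and
Kopper on perturbative SU(2) Yang--Mills theory in four Euclidean dimensions.
The vertex functions obey uniform momentum bounds, both cutoffs can be removed,
and the Slavnov--Taylor identities are restored under physical renormalization
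conditions. All bounds follow from one estimate on trees and one integration
formula. They are slightly stronger than the original ones: at loop order $l$
the logarithms have degree $l$.
\end{abstract}

\section{Introduction}

The Flow Equations (FE) of the renormalization group \cite{Pol,KKS} reduce
perturbative renormalization to an induction on bounds. Massless scalar fields
were treated in \cite{KK}. Bounds in terms of weighted trees were introduced in
\cite{KM} and carried over to the massless case in \cite{GK}. In a gauge theory
the cutoffs break the Slavnov--Taylor identities (STI), whose restoration was
studied in \cite{Bec,Ell,BDM,DM,KMu}. The closest earlier works are the two
proofs for massless Yang--Mills theory with full infrared control. Fr\"ob,
Holland and Hollands \cite{FHH} treat connected amputated functions and rely on
general results of BRST cohomology. Efremov, Guida and Kopper \cite{EGK} treat
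one-particle irreducible (1PI) functions with renormalization conditions at
vanishing infrared cutoff.

We prove Theorems 1--4 of \cite{EGK}, with the same regulator and the same
renormalization conditions, and without using any result of that paper. Three
features make the proof shorter.
\begin{itemize}
\item[i)] The tree bound is written as a single product which is stable under
joining trees and deleting leaves. No auxiliary classes of trees are needed.
\item[ii)] One formula integrates the FE for irrelevant, marginal and strictly
relevant terms, in all four theorems. It needs Taylor's theorem only where the
flow parameter exceeds all momenta, and the renormalization conditions enter
afterwards, through a polynomial. This removes the interpolation through
exceptional momenta, the induction on the number of derivatives, and all
estimates on tensor decompositions.
\item[iii)] At each order the violation of the STI is a local polynomial plus a
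remainder which already obeys the final bound. The algebra can therefore be done
exactly, in the theory without cutoffs, instead of term by term and up to errors.
\end{itemize}

Several ideas are borrowed. The trees are those of \cite{EGK}. Weighting a
vertex by a largest incident momentum is done in \cite{FHH}. Setting the loop
momentum to zero and deleting two leaves goes back to \cite{KM,GK}. Taylor
subtraction scale by scale is classical, see \cite{Gal}. Proposition
\ref{p:sti} is the modified STI of \cite{Ell,DM,EGK}. Lemma \ref{l:loc} is a
quantitative form of the action principle as argued in \cite{DM}, and its use
follows \cite{BRS,Bec}. Lemma \ref{l:coh} is a special case of known cohomology
theorems \cite{BBH}; we prove it directly.

Section \ref{s:form} sets up the FE and the violated identities, and section
\ref{s:bounds} states the theorems. Section \ref{s:proof} contains the
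estimates, and section \ref{s:sti} the restoration of the STI. The appendix
translates our statements into those of \cite{EGK}.

\section{The formalism}\label{s:form}

\subsection{Notations}

The renormalization scale is set to $M=1$. The cutoffs satisfy
$0<\Lambda\le\Lambda_0$ and $\Lambda_0\ge1$, and a dot denotes
$\partial_\Lambda$. The fields $\phi=(A_\mu,c,\bar c)$ have dimension $1$, and
the sources $\gamma_\mu,\omega$ have dimension $2$. All take values in
$\mathbb R^3\simeq su(2)$. Their ghost numbers are $0,1,-1,-1,-2$, and those of
odd ghost number anticommute. We write $\langle\,,\rangle$ for the integral
over $\mathbb R^4$ with all indices contracted, $\delta_\phi$ for left
derivatives, and $\partial A=\partial_\mu A_\mu$.

Functionals $X=\sum_l\hbar^lX_l$ are formal series in fields and sources,
without constant term. They have a definite ghost number and are invariant
under translations, O(4) and global SU(2). A \emph{kernel} of $X$ is one of its
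coefficients in momentum space. It has $n$ legs, $n_*$ of which are sources,
and it is a function of $p=(p_0,\dots,p_{n-1})$ with $\sum p_i=0$. By SU(2)
invariance $n\ge2$. With $I$ ranging over the nonempty proper sets of legs, put
\[
p_I=\sum_{i\in I}p_i,\qquad |p|=\max_I|p_I|,\qquad \eta=\min_I|p_I|,\qquad
|\cdot|_\Lambda=\Lambda+|\cdot| .
\]
We call $p$ \emph{nonexceptional} if $\eta>0$. The symbol $\partial^w$ is a
product of $|w|$ derivatives
$\partial_{ab}=\partial/\partial p_{a\mu}-\partial/\partial p_{b\mu}$, where
$a\ne b$ are legs. Constants implied by $\lesssim$ do not depend on
$\Lambda,\Lambda_0,p$.

\subsection{The classical action}

Let $\xi>0$, $D_\mu c=\partial_\mu c+gA_\mu\times c$ and
$F_{\mu\nu}=\partial_\mu A_\nu-\partial_\nu A_\mu+gA_\mu\times A_\nu$. The
classical action is
\[
S=\Sigma_0+\tfrac1{2\xi}\langle\partial A,\partial A\rangle,\qquad
\Sigma_0=\tfrac14\langle F,F\rangle+\langle\gamma-\partial\bar c,Dc\rangle
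+\tfrac g2\langle\omega,c\times c\rangle .
\]
Let $S_{\rm free}$ be its value at $g=0$, $\gamma=0$. The bare interaction is
$L=\sum\hbar^lL_l$. Here $L_0=S-S_{\rm free}$, and the counterterms $L_l$,
$l\ge1$, are local, of dimension at most $4$ and of ghost number $0$. Besides
two mass terms there are fourteen marginal monomials, whose integrals span a
space $\mathcal L$. Eight of them are free of $\bar c$ and span $\mathcal L_8$:
\begin{equation}\label{eight}
\begin{gathered}
\partial_\mu A_\nu\cdot\partial_\mu A_\nu,\qquad
\partial_\mu A_\nu\cdot(A_\mu\times A_\nu),\qquad \gamma\cdot\partial c,\\
(\partial A)^2,\quad (A_\mu\cdot A_\mu)^2,\quad (A_\mu\cdot A_\nu)^2,\quad
\gamma\cdot(A\times c),\quad \omega\cdot(c\times c).
\end{gathered}
\end{equation}
Together with $\partial\bar c\cdot\partial c$ and
$\partial\bar c\cdot(A\times c)$ they span $\mathcal L_{10}$. The last four
contain an undifferentiated $\bar c$. They are $\bar c\cdot(A\times\partial c)$,
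two terms $\bar ccAA$, and one term $\bar cc\bar cc$.

\subsection{Generating functionals and Flow Equations}

The propagator $\C(k)$ of $S_{\rm free}$ has the entries
$k^{-2}(\delta_{\mu\nu}+(\xi-1)k_\mu k_\nu/k^2)$ and $\pm k^{-2}$. With
$\sigma_\lambda(k)=e^{-|k|^4/\lambda^4}$, the regularized propagator is
\[
\C^\Lambda=(\sigma_{\Lambda_0}-\sigma_\Lambda)\C
=\int_\Lambda^{\Lambda_0}\lambda^{-3}h(k/\lambda)\,d\lambda,\qquad
h(k)=4|k|^4e^{-|k|^4}\C(k).
\]
Since $h$ is a Schwartz function,
\begin{equation}\label{prop}
|\partial^w\C^\Lambda|\lesssim|k|_\Lambda^{-2-|w|},\qquad
|\Lambda_0\partial_{\Lambda_0}\partial^w\C^\Lambda|
\lesssim\Lambda_0^{-1}|k|_\Lambda^{-1-|w|},\qquad
\dot\C=-\Lambda^{-3}h(k/\Lambda).
\end{equation}

The reduced effective action $\Gamma=\Gamma^{\Lambda\Lambda_0}$ is the sum of
the 1PI graphs with vertices $L$ and lines $\C^\Lambda$. The insertion
$\Gamma[O]$ of a functional $O$ is the derivative of $\Gamma$ with respect to
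$L$ in the direction $O$, that is, the same sum with one vertex $O$. At each
order a kernel is a finite sum of absolutely convergent integrals.
Differentiating a line and cutting it open leaves a chain of 1PI pieces. This
gives the FE \cite{Wet}
\begin{equation}\label{FE}
\dot\Gamma=\tfrac\hbar2\,{\rm Str}\big[\dot\C\,\Gamma''
(1+\C^\Lambda\Gamma'')^{-1}\big],\qquad \Gamma|_{\Lambda=\Lambda_0}=L,
\end{equation}
where primes are derivatives with respect to $\phi$. The insertion $\Gamma[O]$
obeys the linearization of \eqref{FE} and equals $O$ at $\Lambda=\Lambda_0$.
These equations determine both functionals recursively in $l$.

\subsection{Violated Slavnov--Taylor identities}

Put $K_\phi=\delta_\phi S_{\rm free}$ and
$\nabla_\phi\Gamma=K_\phi+\sigma_{\Lambda_0}\delta_\phi\Gamma$. Let $\beta$ be
an external field with the quantum numbers of $\bar c$; it is not counted in
$n_*$. Define
\begin{align*}
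\mathcal G(\Gamma)&=\langle\beta,\nabla_{\bar c}\Gamma
-\sigma_{\Lambda_0}\partial_\mu\delta_{\gamma_\mu}\Gamma\rangle,\\
\mathcal S(\Gamma)&=\langle\delta_\gamma\Gamma,\nabla_A\Gamma\rangle
-\langle\delta_\omega\Gamma,\nabla_c\Gamma\rangle
-\xi^{-1}\langle\partial A,\nabla_{\bar c}\Gamma\rangle .
\end{align*}
For $\Lambda_0=\infty$ we read $\sigma_{\Lambda_0}=1$. Then
$\mathcal G(\Gamma)=0$ is the antighost equation (AGE) and
$\mathcal S(\Gamma)=0$ is the STI. The kernels of both expressions are finite
sums of products of kernels, with no loop integration, and nonexceptional
momenta give nonexceptional momenta in each factor. The violations of the two
identities are the insertions
\[
\mathsf G=\Gamma[\mathcal G(L)],\qquad \mathsf S=\Gamma[\mathcal S(L)].
\]

\begin{proposition}\label{p:sti}
Let $\Psi=(\delta_\gamma\Gamma,-\delta_\omega\Gamma,-\xi^{-1}\partial A)$. Then
$\mathsf G=\mathcal G(\Gamma)$ and $\mathsf S=\mathcal S(\Gamma)+\hbar\Delta$.
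Up to the signs of its terms, $\Delta$ is the trace of
$\sigma_\Lambda\Psi'(1+\C^\Lambda\Gamma'')^{-1}$.
\end{proposition}

\paragraph{Proof}
Differentiation marks a vertex, so $\Gamma[\delta L]=\delta\Gamma$ for the
derivative with respect to any field or source. Also $\Gamma[O]=O$ if $O$ is
linear in $\phi$, because such a vertex lies on no loop. This proves the first
identity.

For the second, write
$\mathcal S(L)=\langle\psi,K\rangle+\langle\psi,\sigma_{\Lambda_0}L'\rangle$
with $\psi=(\delta_\gamma L,-\delta_\omega L,-\xi^{-1}\partial A)$, so that
$\Gamma[\psi]=\Psi$. Draw the second summand as two vertices joined by a special
line $\sigma_{\Lambda_0}$. The graphs in which this line is a bridge add up to
$\langle\Psi,\sigma_{\Lambda_0}\Gamma'\rangle$. In the first summand the field in
$K$ is either external, which gives $\langle\Psi,K\rangle$, or contracted. Its
contraction with $\psi$ vanishes, since no component of $\psi$ contains the
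corresponding component of $\phi$. By Gaussian integration by parts, its
contraction with a vertex $L$ is a special line
$-(\sigma_{\Lambda_0}-\sigma_\Lambda)$, and this line is not a bridge. So the
remaining graphs are 1PI with a special line $\sigma_\Lambda$. Cutting it open
leaves a chain whose first piece contains $\psi$. These chains form
$\hbar\Delta$. \qed

\section{Momentum bounds}\label{s:bounds}

\subsection{Weighted trees}

A \emph{tree} $T$ has the $n$ legs as its leaves, and its other vertices $v$
have valence $3$. For $n=2$ it is a single edge. An edge is \emph{internal} if
it does not end in a leaf. Let $p_e$ be the momentum through the edge $e$, and
$[a,b]$ the path between the leaves $a$ and $b$. For $n\ge4$ let $m_v$ be the
largest $|p_e|_\Lambda$ among the internal edges at $v$. For $n=3$ let
$m_v=|p|_\Lambda$. Put
\[
U_T=\prod_v m_v\prod_{e\ \rm internal}|p_e|_\Lambda^{-2},\qquad
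Y_T=\prod_{i\ \rm source}|p_i|_\Lambda^{-1}
\prod_{\partial_{ab}\ {\rm in}\ \partial^w}\ \max_{e\in[a,b]}|p_e|_\Lambda^{-1}.
\]
Thus $Y_T$ has $n_*+|w|$ factors. Note that $U_T=1$ for $n=4$.

\begin{definition}
Let $d=4-n-n_*-|w|$. The weight $W=W_\Lambda(p)$ is
\[
W=\begin{cases}
\max_T U_TY_T,& n\ge4,\\
Y_T\text{ with its $4-n$ largest factors deleted},& n\le3,\ d\le0,\\
|p|_\Lambda^d,& d>0.
\end{cases}
\]
\end{definition}

For $n\ge4$, select at each $v$ an edge which realizes $m_v$. No edge is
selected more than twice, so $U_T$ is a product of $n-4$ factors
$|p_e|_\Lambda^{-1}$. Hence for $d\le0$ the weight is a maximum of products of
$|d|$ factors $|p_I|_\Lambda^{-1}$, with sets $I$ independent of $\Lambda$. The
following properties are now immediate:
\begin{align}
&W\ge|p|_\Lambda^d,\qquad\text{and}\qquad W\lesssim\Lambda^d\ \text{ if }
|p|\le\Lambda,\label{W1}\\
&W_\lambda\lesssim W_\Lambda\ \text{ if }\Lambda\le\lambda\le|p|_\Lambda,
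\label{W2}\\
&|p|_\Lambda^{4-n}Y_T\le\Lambda^{-1}|p|_\Lambda W\ \text{ for every }T.
\label{W3}
\end{align}
Moreover $W\le U_TY_T$ for $n=3$, and $W=|p|_\Lambda^d$ for $n=2$.

\subsection{Theorems}

Put
\[
\ell=1+\log\frac{\Lambda+1+|p|}{\min(\Lambda+\eta,1)},\qquad
\ell_0=1+\log\frac{\Lambda_0+|p|}{\min(\Lambda+\eta,1)},\qquad
E=\frac{\Lambda+1+|p|}{\Lambda_0},
\]
\[
P^0_r=\ell^{\,r},\qquad P^1_r=E\,\ell_0^{\,r},\qquad
P^2_r=|p|_\Lambda E\,\ell_0^{\,r}.
\]
A bar on $\ell$, $\ell_0$ or $P$ means that $\eta$ is replaced by $0$. Clearly
$\ell\lesssim\ell_0$.

\begin{definition}
A functional is of \emph{class} $(j,r)$ if each of its kernels $X$ satisfies
\[
|\partial^wX|\lesssim W\,P^j_r\qquad\text{for all }w,\ p,\ \Lambda,\ \Lambda_0 .
\]
The \emph{degree} of a kernel is $N=4-n-n_*$ if $j\le1$, and $N=5-n-n_*$ if
$j=2$.
\end{definition}

The marginal renormalization conditions are given by a linear map $\mathcal R$
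from functionals to $\mathcal L$ which is the identity on $\mathcal L$. Each of
the fourteen coefficients of $\mathcal R\Gamma$ is a fixed linear combination of
values $\partial^w\Gamma^{\Lambda\Lambda_0}(q)$ with $d=0$. These are taken at
$\Lambda=1$, or in the limit $\Lambda\to0$ at nonexceptional $q$. The
coefficients of $\mathcal R\Gamma_l$, $l\ge1$, are the \emph{renormalization
constants}. They are prescribed and do not depend on $\Lambda_0$.

\begin{hyprc}\label{rc1}
If $d>0$, then $\partial^w\Gamma(0)\to0$ as $\Lambda\to0$.
\end{hyprc}

\begin{hyprc}\label{rc2}
The constants of the four monomials with an undifferentiated $\bar c$ are the
corresponding Taylor coefficients of $\Gamma$ at $\Lambda=1$, $p=0$, and they
vanish.
\end{hyprc}

\begin{thm}\label{t1}
For any renormalization constants there is exactly one $L$ such that $\Gamma$
has these constants and satisfies \ref{rc1}. For this $L$, $\Gamma_l$ is of
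class $(0,l)$.
\end{thm}

\begin{thm}\label{t2}
For the same $L$, $\Lambda_0\partial_{\Lambda_0}\Gamma_l$ is of class $(1,l)$.
\end{thm}

The proofs also show that at nonexceptional momenta all kernels in Theorems
\ref{t1}--\ref{t4} converge as $\Lambda\to0$, with all their derivatives. So
the bounds extend to $\Lambda=0$. Integrating the bound of Theorem \ref{t2} in
$\Lambda_0$ then gives a limit $\Gamma^{0\infty}$. At fixed nonexceptional $p$,
\begin{equation}\label{rate}
\partial^w\Gamma_l^{0\Lambda_0}-\partial^w\Gamma_l^{0\infty}=O(\varepsilon_l),
\qquad \varepsilon_l=\Lambda_0^{-1}(1+\log\Lambda_0)^l .
\end{equation}

\begin{hyprc}\label{rc3}
The constants of $\partial_\mu A_\nu\cdot\partial_\mu A_\nu$,
$\partial_\mu A_\nu\cdot(A_\mu\times A_\nu)$ and
$\partial\bar c\cdot\partial c$ are arbitrary. The other seven constants in
$\mathcal L_{10}$ are such that
$\mathcal G(\Gamma^{0\infty})=\mathcal S(\Gamma^{0\infty})=0$.
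\end{hyprc}

\begin{thm}\label{t3}
Assume \ref{rc1} and \ref{rc2}. For every choice of the three arbitrary
constants, exactly one choice of the other seven satisfies \ref{rc3}. For this
choice $\mathsf G_l$ is of class $(1,l)$.
\end{thm}

\begin{thm}\label{t4}
For the same choice $\mathsf S_l$ is of class $(2,l)$. At $\Lambda=0$ and
nonexceptional momenta, $\mathsf S=\mathcal S(\Gamma)$.
\end{thm}

\section{Proof of Theorems \ref{t1} and \ref{t2}}\label{s:proof}

\subsection{Chains of vertex functions}

\begin{lemma}\label{l:chain}
Let $l\ge1$, and let $(X,j)$ be one of $(\Gamma,0)$,
$(\Lambda_0\partial_{\Lambda_0}\Gamma,1)$, $(\mathsf G,1)$, $(\mathsf S,2)$.
Suppose that for all $l'<l$, $\Gamma_{l'}$ is of class $(0,l')$ and $X_{l'}$ is
of class $(j,l')$. Then
\begin{equation}\label{flow}
|\partial^w\dot X_l|\lesssim\frac{W}{\Lambda+\eta}\,\bar P^j_{l-1}.
\end{equation}
\end{lemma}

\paragraph{Proof}
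By \eqref{FE}, a kernel of $\dot X_l$ is a finite sum of integrals
$\int d^4k\,\dot\C(k)\,(\cdots)$. The bracket is an open chain of kernels of
total order $l-1$, joined by propagators, and its two end legs carry $\pm k$.
If $j\ge1$, exactly one factor is special: it is a kernel of $X$ or a propagator
$\Lambda_0\partial_{\Lambda_0}\C^\Lambda$.

\emph{The loop momentum.} Insert the assumed bounds and \eqref{prop}. The
momenta in them are of the form $\pm q$ or $\pm(q+k)$, where $q$ is $0$ or some
$p_I$. We have
\[
|q+k|_\Lambda^{\pm1}\le(1+|k|/\Lambda)\,|q|_\Lambda^{\pm1}.
\]
So we may put $k=0$ in the bounds, at the price of a power of $1+|k|/\Lambda$.
The integral of this power against $|\dot\C|$ is $\lesssim\Lambda$. The factors
$P$, and the extra factor $|q|_\Lambda/\Lambda_0$ of a special propagator,
multiply to at most a constant times $\bar P^j_{l-1}$. We omit them from now on.

\emph{Junction.} Call a kernel of the chain a \emph{piece} if it has an external
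leg. The other kernels have two legs. Between two consecutive pieces they form,
together with the propagators, a \emph{link} whose $w'$-th derivative is
$\lesssim|q|_\Lambda^{-2-|w'|}$. At the ends of the chain they are not
differentiated and, together with their propagators, are $\lesssim1$.

Bound each piece by the product $U\,Y$ of a maximizing tree, and join these
trees along the links. This gives a tree $T$ with $n+2\ge4$ leaves, two of which
have momentum zero. The links supply the factors $|p_e|_\Lambda^{-2}$ of the new
internal edges. In a piece with at least four legs the factors $m_v$ can only
increase. In a piece with three legs, one of the two loop legs becomes internal,
and the other is internal or has momentum zero. By momentum conservation its old
$m_v$ is at most twice the new one.

A derivative $\partial_{ab}$ acts either on a link in $[a,b]$, or on a piece as
$\partial_{a'b'}$, where $[a',b']$ is the part of $[a,b]$ inside that piece. In
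both cases its factor is at most the one in $Y_T$. We obtain the bound
$\Lambda\,U_TY_T$.

\emph{Deletion of a leaf.} Let $T$ have at least five leaves. Delete a leaf of
momentum zero and its vertex $v$, and fuse the other two edges $e,e'$ at $v$.
Call the result $T'$. Then $|p_e|=|p_{e'}|$ and $m_v=|p_e|_\Lambda$. Also
$Y_T=Y_{T'}$, because no derivative path ends at the deleted leaf. If $e$ and
$e'$ are both internal, then $U_T=|p_e|_\Lambda^{-1}U_{T'}$. Otherwise only one
is internal; let $u$ be its other end. Then
$m_u^T=\max(|p_e|_\Lambda,m_u^{T'})$, so
\[
\frac{U_T}{U_{T'}}=\frac{m_u^T}{|p_e|_\Lambda\,m_u^{T'}}
=\max\Big(\frac1{m_u^{T'}},\frac1{|p_e|_\Lambda}\Big).
\]
In both cases $U_T=|p_f|_\Lambda^{-1}U_{T'}$ for some edge $f$ of $T'$.

If $n\ge4$, delete both leaves. The first factor is at most $\Lambda^{-1}$ and
the second at most $(\Lambda+\eta)^{-1}$, which gives \eqref{flow}. If $n\le3$,
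delete $n-2$ leaves, after which $U=1$. This gives $\Lambda^{3-n}Y$, where $Y$
belongs to the unique tree with $n$ leaves. Each factor of $Y$ is at most
$(\Lambda+\eta)^{-1}$. So $\Lambda^{3-n}Y$ is at most $W/(\Lambda+\eta)$ if
$d\le0$, and at most $(\Lambda+\eta)^{d-1}\le W/(\Lambda+\eta)$ if $d>0$. \qed

\subsection{Irrelevant, marginal and strictly relevant terms}

\begin{lemma}\label{l:int}
Let $X$ be a kernel whose derivative $\dot X$ obeys the bound \eqref{flow}, or
vanishes if $l=0$. Suppose that at $\Lambda=\Lambda_0$, $X$ is a polynomial of
degree at most $N$ plus a function $H$. Here $H=0$ if $j=0$, and for $j\ge1$ the
function $H$ obeys the bounds of class $(j,l)$ at $\Lambda=\Lambda_0$. Then
\[
X=X^\circ+\Pi ,
\]
where $X^\circ$ is of class $(j,l)$ and depends only on $\dot X$ and $H$, and
$\Pi$ is a polynomial of degree at most $N$ which does not depend on $\Lambda$.
At nonexceptional momenta $\partial^wX$ converges as $\Lambda\to0$.
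\end{lemma}

\paragraph{Proof}
Let $t_i$ extract the Taylor term of degree $i$ at $p=0$, with $t_i=0$ for
$i<0$, and let $t=\sum_{i\le N}t_i$. Put $\dot X^\lambda=0$ for
$\lambda>\Lambda_0$. Define $X^\circ=\hat X+(1-t)H$, where
\begin{equation}\label{int}
\hat X^\Lambda=-\int_\Lambda^\infty(1-t)\dot X^\lambda\,d\lambda
+\sum_{i<N}\int_0^\Lambda t_i\dot X^\lambda\,d\lambda
+\int_1^\Lambda t_N\dot X^\lambda\,d\lambda .
\end{equation}
Then $\Pi=X-X^\circ$ is independent of $\Lambda$, and at $\Lambda=\Lambda_0$ it
is seen to be a polynomial of degree at most $N$. To bound $X^\circ$, fix
$\Lambda,p,w$ and put $\kappa=|p|_\Lambda$, $d'=N-|w|$. We use
\[
\partial^wX^\circ=-\int_\Lambda^\kappa\partial^w\dot X^\lambda\,d\lambda
+\partial^w\hat X^\lambda\big|_{\lambda=\kappa}+\partial^w(1-t)H .
\]
By \eqref{W1}, a term is acceptable if it is $\lesssim\kappa^{d'}\ell^l$ for
$j=0$, or $\lesssim\kappa^{d'}E\ell_0^l$ for $j\ge1$.

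\emph{First term.} For $\Lambda\le\lambda\le\kappa$, the quantities $W$, $E$ and
$|p|_\lambda$ are $\lesssim$ their values at $\Lambda$; for $W$ this is
\eqref{W2}. Moreover
$\bar\ell(\lambda)\lesssim\ell+\log_+\frac{\Lambda+\eta}\lambda$, and likewise
for $\ell_0$. Since
\[
\int_\Lambda^\kappa\frac{d\lambda}{\lambda+\eta}\lesssim\ell,\qquad
\frac1{\Lambda+\eta}\int_0^{\Lambda+\eta}
\log^r\frac{\Lambda+\eta}\lambda\,d\lambda=r!\,,
\]
the first term is $\lesssim WP^j_l$. The same estimate gives convergence as
$\Lambda\to0$ if $\eta>0$.

\emph{Second term.} For $|q|\le\lambda$, \eqref{flow} and \eqref{W1} give
$|\partial^{w'}\dot X^\lambda(q)|\lesssim\lambda^{N-|w'|-1}f(\lambda)$. Here
$f(\lambda)=0$ for $\lambda>\Lambda_0$, and otherwise
\[
f=(1+|\log\lambda|)^{l-1}\quad(j=0),\qquad
f=\frac{\lambda+1}{\Lambda_0}(1+\log\Lambda_0+|\log\lambda|)^{l-1}\quad(j\ge1).
\]
For $\lambda\ge\kappa$ we deduce
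$|\partial^w(1-t)\dot X^\lambda(p)|\lesssim\kappa^{d'+1}\lambda^{-2}f$. This is
Taylor's theorem if $d'\ge0$, and is immediate if $d'<0$. For all $\lambda$ we
have $|\partial^wt_i\dot X^\lambda(p)|\lesssim
\kappa^{d'}(\lambda/\kappa)^{N-i}f/\lambda$. So the integrals in \eqref{int}
converge, and the second term is
\[
\lesssim\kappa^{d'}\Big(\int_\kappa^\infty\frac\kappa\lambda f\,
\frac{d\lambda}\lambda+\int_0^\kappa\frac\lambda\kappa f\,\frac{d\lambda}\lambda
+\Big|\int_1^\kappa f\,\frac{d\lambda}\lambda\Big|\Big).
\]
The bracket is $\lesssim(1+|\log\kappa|)^l$ for $j=0$, and
$\lesssim E\,(1+\log\Lambda_0+|\log\kappa|)^l$ for $j\ge1$. This is acceptable,
because $|\log\kappa|\le\ell$ and $\log\Lambda_0\le\ell_0$.

\emph{Third term.} For $|q|\le\Lambda_0$ we have
$|\partial^{w'}H(q)|\lesssim\Lambda_0^{N-|w'|}(1+\log\Lambda_0)^l$. If
$|p|\le\Lambda_0$, Taylor's theorem as above gives the acceptable bound
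$\kappa^{d'+1}\Lambda_0^{-1}(1+\log\Lambda_0)^l$. If $|p|>\Lambda_0$, the bound
on $H$ at $\Lambda_0$ implies the one at $\Lambda$, by \eqref{W2}. Finally
$|\partial^wtH|\lesssim\kappa^{d'}(1+\log\Lambda_0)^l$, which is acceptable
since now $E\ge1$. \qed

We note two consequences of the definition of the classes.
\begin{itemize}
\item[(a)] For a kernel of class $(j,l)$, the Taylor coefficients at $p=0$ of
order less than $N$ tend to zero as $\Lambda\to0$.
\item[(b)] A homogeneous polynomial of degree $N$ is of class $(0,l)$ if its
coefficients are $O(1)$. It is of class $(j,l)$, $j\ge1$, if they are
$O(\varepsilon_l)$. This follows from \eqref{W1}.
\end{itemize}

\paragraph{Proof of Theorem \ref{t1}}
By (b), $\Gamma_0=L_0$ is of class $(0,0)$. Suppose that the lower orders have
been constructed. They determine $\dot\Gamma_l$, which obeys \eqref{flow}. Lemma
\ref{l:int} gives $\Gamma_l=X^\circ+\Pi$. Formula \eqref{int} respects all
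symmetries, so choosing $L_l$ is the same as choosing the invariant polynomial
$\Pi$. By (a), \ref{rc1} holds if and only if $\Pi\in\mathcal L$. The
renormalization constants then force $\Pi=\mathcal R\Gamma_l-\mathcal RX^\circ$.
Its coefficients are $O(1)$, so (b) completes the induction. \qed

\subsection{Convergence}

\paragraph{Proof of Theorem \ref{t2}}
Let $X=\Lambda_0\partial_{\Lambda_0}\Gamma$, so that $X_0=0$. Assume the theorem
below order $l$. Then $\dot X_l$ obeys \eqref{flow} with $j=1$. This bound
allows us to differentiate \eqref{int} and the renormalization conditions with
respect to $\Lambda_0$. Differentiating $\Gamma_l^{\Lambda_0\Lambda_0}=L_l$ gives
\[
X_l|_{\Lambda=\Lambda_0}=\Lambda_0\partial_{\Lambda_0}L_l+H,\qquad
H=-\Lambda_0\dot\Gamma_l|_{\Lambda=\Lambda_0}.
\]
At $\Lambda=\Lambda_0$ we have $E\ge1$, so $H$ has the required bounds by
\eqref{flow} for $\Gamma$. Lemma \ref{l:int} gives $X_l=X^\circ+\Pi$. The
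derivative of \ref{rc1} and (a) give $\Pi\in\mathcal L$. Since
$\mathcal RX_l=0$, the coefficients of $\Pi=-\mathcal RX^\circ$ are
$O(\varepsilon_l)$. Now apply (b). \qed

For $d>0$ the proof of Lemma \ref{l:chain} gave $(\Lambda+\eta)^{d-1}$ in place
of $W/(\Lambda+\eta)$. This is integrable at $\Lambda=0$ for every $p$. So for
$d>0$ both limits of $\partial^w\Gamma$ exist at exceptional momenta too.

\section{Restoration of the STI}\label{s:sti}

\subsection{Locality of the violation}

First we remove $\Delta$ from Proposition \ref{p:sti}. It consists of chains as
in Lemma \ref{l:chain}, with $\sigma_\Lambda$ in place of $\dot\C$ and with one
extra factor $|k|_\Lambda^{-1}$. If $\Psi'$ has an external leg, this factor
comes from its source leg, which carries $k$. If it has none, then
$|\Psi'|\lesssim|k|_\Lambda$ up to logarithms, and it is followed by a
propagator. So the $k$-integral now gives $\Lambda^3$ instead of $\Lambda$, and
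$|\Delta_l|\lesssim\Lambda^2W\bar\ell^{\,l}/(\Lambda+\eta)$. Hence, at
$\Lambda=0$ and nonexceptional momenta,
\begin{equation}\label{zero}
\mathsf G=\mathcal G(\Gamma),\qquad \mathsf S=\mathcal S(\Gamma).
\end{equation}

\begin{lemma}\label{l:loc}
Let $(X,j)$ be $(\mathsf G,1)$ or $(\mathsf S,2)$, and suppose that $X_{l'}$ is
of class $(j,l')$ for all $l'<l$. Let $\A$ be the term of order $l$ in
$\mathcal G(\Gamma^{0\infty})$ or $\mathcal S(\Gamma^{0\infty})$, respectively.
Then every kernel of $\A$ is a homogeneous polynomial of degree $N$ (zero if
$N<0$), and $X_l-\A$ is of class $(j,l)$.
\end{lemma}

\paragraph{Proof}
We apply Lemma \ref{l:int}, taking for $H$ the whole boundary value, that is, a
kernel of $\mathcal G(L)_l$ or $\mathcal S(L)_l$. It is a sum of terms $V(p)$ and
$\sigma_{\Lambda_0}(p_I)V(p)$ with $V$ a polynomial. Theorem \ref{t1} at
$\Lambda=\Lambda_0$, $p=0$ bounds the coefficients of $L$, and shows that
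\[
|\partial^wV|\lesssim|p|_{\Lambda_0}^{N-|w|}(1+\log\Lambda_0)^l .
\]
A derivative $\partial_{ab}$ acts on $\sigma_{\Lambda_0}(p_I)$ only if $I$
separates $a$ from $b$, and then it yields a factor $|p_I|_{\Lambda_0}^{-1}$.
Choose a tree $T$ with an edge which separates $I$ from the other legs. Then the
$w$-th derivative of the term is
$\lesssim|p|_{\Lambda_0}^{N+n_*}Y_T(1+\log\Lambda_0)^l$. By \eqref{W3} this is
$\lesssim WP^j_l$ at $\Lambda=\Lambda_0$. So Lemmas \ref{l:chain} and
\ref{l:int} give $X_l=X^\circ+\Pi$.

Now let $\Lambda=0$, and let $q$ be nonexceptional. By \eqref{zero} and Theorem
\ref{t1}, $X_l(\tau q)=O(\tau^N|\log\tau|^l)$ as $\tau\to0$ at fixed
$\Lambda_0$. The same holds for $X^\circ$, so $\Pi$ is homogeneous of degree
$N$. Next let $\Lambda_0\to\infty$. We have $X^\circ(q)=O(\varepsilon_l)$, and
\eqref{zero} and \eqref{rate} give $X_l(q)=\A(q)+O(\varepsilon_l)$. Hence
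$\Pi(q)=\A(q)+O(\varepsilon_l)$. A polynomial of degree $N$ is determined by its
values at a fixed finite set of nonexceptional points. Therefore $\A$ is a
homogeneous polynomial, and the coefficients of $\Pi-\A$ are
$O(\varepsilon_l)$. Apply (b). \qed

\subsection{Consistency conditions}

For an even functional $\Sigma$ of $A,c,\gamma,\omega$ put
\begin{align*}
\mathcal Z(\Sigma)&=\langle\delta_\gamma\Sigma,\delta_A\Sigma\rangle
-\langle\delta_\omega\Sigma,\delta_c\Sigma\rangle,\\
s_\Sigma&=\langle\delta_\gamma\Sigma,\delta_A\rangle
+\langle\delta_A\Sigma,\delta_\gamma\rangle
-\langle\delta_\omega\Sigma,\delta_c\rangle
-\langle\delta_c\Sigma,\delta_\omega\rangle .
\end{align*}
The operator $s_\Sigma$ is the linearization of $\mathcal Z$ at $\Sigma$, and
\begin{equation}\label{jacobi}
s_\Sigma\mathcal Z(\Sigma)=0 .
\end{equation}
Indeed, the terms with a second derivative of $\Sigma$ in two even or in two odd
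variables vanish by symmetry, and the mixed terms cancel in pairs.

Let $s=s_{\Sigma_0}$, with $\bar c=0$ in $\Sigma_0$. Then $sA=Dc$ and
$sc=-\frac g2c\times c$. Classical BRST invariance says that
$\mathcal Z(\Sigma_0)=0$. Linearizing \eqref{jacobi} at $\Sigma_0$ then gives
$s^2B=0$ for even $B$.

\begin{lemma}\label{l:coh}
Let $\A$ be a local functional of $A,c,\gamma,\omega$, of dimension $5$ and
ghost number $1$, with $s\A=0$. Then $\A=sB$ for exactly one $B\in\mathcal L_8$
in which the first three monomials of \eqref{eight} do not occur.
\end{lemma}

\paragraph{Proof}
We subtract terms $sB$ from $\A$ until nothing is left.

\emph{Terms with sources.} Put $u=c\times c$. There is no invariant
$\omega ccc$, because $c^ac^bc^d$ is proportional to $\epsilon_{abd}$. So the
only terms with sources are $\langle\gamma,\partial u\rangle$ and
$\langle\gamma,A\times u\rangle$. Since
$s\langle\omega,u\rangle=\langle\gamma,Du\rangle$, we can remove the first. The
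second then contributes $-\langle\gamma,\partial c\times u\rangle\ne0$ to $s\A$,
and no other term of $s\A$ contains $\gamma$ but not $A$. So its coefficient is
zero.

Now $\A=\A_1+\dots+\A_4$, where $\A_r$ contains one $c$, $r$ fields $A$ and
$4-r$ derivatives. The lowest nonzero $\A_r$ is annihilated by the part $s_0$ of
$s$ given by $s_0A=\partial c$, $s_0c=0$. It suffices to write it as $s_0B(A)$.

\emph{$r=1$.} The only term is
$\langle\partial^2c,\partial A\rangle=\frac12s_0\langle\partial A,\partial A\rangle$.

\emph{$r=2$.} Move all derivatives off $c$. The colour structure is a cross
product, so terms with one derivative on each $A$ vanish. Hence
$\A_2=\langle c,A_\mu\times(\alpha\,\partial^2A_\mu+\alpha'\partial_\mu\partial A)\rangle$.
We can make $\alpha=0$, because
\[
s_0\langle\partial_\mu A_\nu,A_\mu\times A_\nu\rangle
=-\langle c,A_\mu\times(\partial^2A_\mu-\partial_\mu\partial A)\rangle .
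\]
On fields with $\partial A=0$ we then have
$s_0\A_2=\pm\alpha'\langle A_\mu,c\times\partial_\mu\partial^2c\rangle$. In terms
of the ghost momenta $p,q$, the kernel of this expression is proportional to
$p_\mu p^2+q_\mu q^2$, which is not parallel to $p+q$. So $\alpha'=0$.

\emph{$r=3,4$.} Let $V_{\mu_1\dots\mu_r}$ be the kernel of $\A_r$, with $c$ as
leg $0$. It is symmetric in the legs $1,\dots,r$. The condition $s_0\A_r=0$ says
that $p_{1\mu_1}V_{\mu_1\dots\mu_r}$ is symmetric in the legs $0$ and $1$. In
particular this contraction vanishes at $p_0=0$. For $r=4$, $V$ is constant, so
$V=0$. For $r=3$, $V$ is linear, and on $p_0=0$ we use $p_1,p_2$ as coordinates.
The vanishing of the contraction shows that $V$ depends there on $p_1$ alone. By
symmetry it depends on $p_2$ alone, so it vanishes there. Thus
$V=p_{0\mu_0}V'_{\mu_0\dots\mu_3}$ with $V'$ constant. The symmetry in the legs
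$0$ and $1$ makes $V'$ totally symmetric. Hence $\A_3$ is a multiple of
$s_0\int V'AAAA$.

\emph{Uniqueness.} These steps also show that $s$ is injective on the span of the
five monomials used: $\omega\cdot u$, $(\partial A)^2$, the cubic one and the two
quartic ones. So $\ker s$ has dimension at most $3$ in $\mathcal L_8$. The
functionals
\[
\tfrac z4\langle F,F\rangle+z'\big(\langle\gamma,Dc\rangle
+\tfrac g2\langle\omega,u\rangle\big)
\]
solve $\mathcal Z=0$ for all $z,g,z'$. So their derivatives with respect to these
parameters at $z=z'=1$ lie in $\ker s$. Their coefficients of the first three
monomials of \eqref{eight} are $z/2$, $zg$, $z'$, with nonzero Jacobian. These
three coefficients are therefore coordinates on $\ker s$, and they can be made to
vanish in exactly one way. \qed

\subsection{Choice of the constants}

Under \ref{rc1} and \ref{rc2}, every kernel of $\Gamma$ vanishes when the
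momentum of a leg $\bar c$ is zero. This is true for $L_0$. If it is true below
order $l$, then it is true for $\dot\Gamma_l$. So at $p_{\bar c}=0$ the kernel of
$\Gamma_l$ is independent of $\Lambda$ and equals that of $L_l$. The coefficients
of $L_l$ which survive at $p_{\bar c}=0$ are set to zero by \ref{rc1} and
\ref{rc2}. It follows that for $\Lambda>0$ the kernels of
$\mathsf G=\mathcal G(\Gamma)$ vanish at $p_\beta=0$.

\paragraph{Proof of Theorems \ref{t3} and \ref{t4}}
We use induction on $l$. Let $\A_{\mathcal G}$ and $\A_{\mathcal S}$ be the two
functionals of Lemma \ref{l:loc} at order $l$. By that lemma, the bounds at order
$l$ follow once both vanish. For $l=0$ they vanish by the classical AGE and STI.

Let $l\ge1$. Give the three arbitrary constants of order $l$ their prescribed
values, and the other seven any values. Changing these seven amounts to adding
to $L_l$ a term $B\in\mathcal L_{10}$ in which the three monomials of \ref{rc3}
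do not occur. This adds $B$ to $\Gamma_l$ and leaves the lower orders unchanged.
We show that exactly one such $B$ cancels both $\A_{\mathcal G}$ and
$\A_{\mathcal S}$.

By Lemma \ref{l:loc}, $\A_{\mathcal G}$ is marginal, and it is the limit of
$\mathsf G_l$ as $\Lambda_0\to\infty$ at fixed $\Lambda>0$. So it vanishes at
$p_\beta=0$, and therefore
\[
\A_{\mathcal G}=\langle\partial\beta,\,a\,\partial c+b\,A\times c\rangle
\]
for some $a,b$. Adding $B$ changes it by
$\langle\beta,\delta_{\bar c}B-\partial_\mu\delta_{\gamma_\mu}B\rangle$. So it is
cancelled by $B=-\langle\gamma,a\,\partial c+b\,A\times c\rangle$. The further
changes which keep it zero are the terms $B(A,c,\gamma-\partial\bar c,\omega)$
with $B\in\mathcal L_8$ free of the first three monomials of \eqref{eight}.

The AGE now holds through order $l$. Up to that order, the functional
\[
\Sigma=S_{\rm free}+\Gamma^{0\infty}-\tfrac1{2\xi}\langle\partial A,\partial A\rangle
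\]
thus depends on $\gamma$ and $\bar c$ only through $\gamma-\partial\bar c$. By
the AGE, the two terms with $\xi^{-1}$ in $\mathcal S(\Gamma^{0\infty})$ cancel.
Together with the induction hypothesis this gives, modulo $\hbar^{l+1}$,
\[
\mathcal Z(\Sigma)=\mathcal S(\Gamma^{0\infty})=\hbar^l\A_{\mathcal S}.
\]
Hence $\A_{\mathcal S}$ also depends on $\bar c$ only through
$\gamma-\partial\bar c$, and we may put $\bar c=0$. At order $l$,
\eqref{jacobi} reads $s\A_{\mathcal S}=0$. This holds at nonexceptional momenta,
and hence everywhere, because $\A_{\mathcal S}$ is local. Adding $B$ replaces
$\A_{\mathcal S}$ by $\A_{\mathcal S}+sB$. By Lemma \ref{l:coh} exactly one of
the remaining $B$ makes this vanish.

The constants found in this way are defined in the theory without cutoffs, so
they do not depend on $\Lambda_0$. This completes the induction. The last
assertion of Theorem \ref{t4} is \eqref{zero}. \qed

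\appendix
\section{Comparison with the statements of \cite{EGK}}

\emph{Functionals.} Our $\Gamma$, $\mathsf G$, $\mathsf S$ are the functionals
$\tilde{\mathsf\Gamma}$, $\tilde{\mathsf\Gamma}_\beta$,
$\tilde{\mathsf\Gamma}_1$ of \cite{EGK}, from which the auxiliary field has been
eliminated. Expanding $\mathcal G(L)$ gives their operator $Q_\beta$. Expanding
$\mathcal S(L)$ gives their $Q_\rho$, $Q_{\rho\gamma}$, $Q_{\rho\omega}$.

\emph{Renormalization conditions.} Their first two hypotheses are \ref{rc1} and
\ref{rc2}. Their other ten constants are coefficients of Kronecker tensors in
marginal kernels at $\Lambda=0$ and nonexceptional momenta. Up to normalization
this is one choice of $\mathcal R$, and their free constants $r^{AA}_1$,
$R^{AAA}$, $r^{\bar cc}$ are those of \ref{rc3}. Their third hypothesis consists
of seven components of the limiting AGE and STI, solved successively for the
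seven remaining constants. Our constants satisfy all components, so the two
choices agree.

\emph{Weights.} Their derivatives are our $\partial_{a0}$. For $n\ge4$ their
bound is a sum, over trees and edge weights, of
\[
\prod_{i\ \rm source}|p_i|_\Lambda^{-1}\prod_e|p_e|_\Lambda^{-\rho(e)-\sigma(e)} .
\]
Each vertex selects an incident internal edge. On internal edges $\rho(e)$ is $2$
minus the number of vertices selecting $e$, and on the other edges it is $0$. The
weight $\sigma$ assigns each $\partial_{a0}$ to an edge of $[a,0]$. The largest
term of this sum is $W$. For $n=3$, $d<0$ they delete one derivative factor from
$Y_T$, whereas we delete the largest factor. Kernels with three legs and two
sources vanish by ghost number. For $d\ge0$ or $n=2$ both weights equal
$|p|_\Lambda^d$. In their Theorem 4 the sum over the position of the starred edge
supplies the factor $|p|_\Lambda$ of $P^2$.

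\emph{Remaining factors.} Up to constants, $\ell^r$ and $\ell_0^r$ are their
polynomials $P^\Lambda_r$ and $P^{\Lambda\Lambda_0}_r$. Their degrees are $0$ at
tree level, and at least $2l-1$ or $3l-2$ for $l\ge1$, hence at least $l$. The
prefactor in their Theorem 2 is comparable to $E/\Lambda_0$. The factor
$F^{\Lambda\Lambda_0}$ in their Theorems 3 and 4 is comparable to $E$ times
polynomials in the momenta, which we do not need. So Theorems
\ref{t1}--\ref{t4} imply Theorems 1--4 of \cite{EGK}.

\begin{thebibliography}{KMu09}

\bibitem[BBH00]{BBH} G.~Barnich, F.~Brandt and M.~Henneaux. Local BRST
cohomology in gauge theories. \emph{Phys. Rep.} 338:439, 2000.

\bibitem[BDM95]{BDM} M.~Bonini, M.~D'Attanasio and G.~Marchesini. BRS symmetry
for Yang--Mills theory with exact renormalization group. \emph{Nucl. Phys. B}
437:163, 1995.

\bibitem[Bec96]{Bec} C.~Becchi. On the construction of renormalized gauge
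theories using renormalization group techniques. arXiv:hep-th/9607188.

\bibitem[BRS76]{BRS} C.~Becchi, A.~Rouet and R.~Stora. Renormalization of gauge
theories. \emph{Ann. Phys.} 98:287, 1976.

\bibitem[DM96]{DM} M.~D'Attanasio and T.~R. Morris. Gauge invariance, the
quantum action principle, and the renormalization group. \emph{Phys. Lett. B}
378:213, 1996.

\bibitem[EGK17]{EGK} A.~N. Efremov, R.~Guida and Ch.~Kopper. Renormalization of
SU(2) Yang--Mills theory with flow equations. \emph{J. Math. Phys.} 58:093503,
2017. arXiv:1704.06799.

\bibitem[Ell94]{Ell} U.~Ellwanger. Flow equations and BRS invariance for
Yang--Mills theories. \emph{Phys. Lett. B} 335:364, 1994.

\bibitem[FHH16]{FHH} M.~B. Fr\"ob, J.~Holland and S.~Hollands. All-order bounds
for correlation functions of gauge-invariant operators in Yang--Mills theory.
\emph{J. Math. Phys.} 57:122301, 2016.

\bibitem[Gal85]{Gal} G.~Gallavotti. Renormalization theory and ultraviolet
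stability for scalar fields via renormalization group methods. \emph{Rev. Mod.
Phys.} 57:471, 1985.

\bibitem[GK11]{GK} R.~Guida and Ch.~Kopper. All-order uniform momentum bounds
for the massless $\phi^4$ theory in four dimensional Euclidean space.
arXiv:1103.5692.

\bibitem[KK94]{KK} G.~Keller and Ch.~Kopper. Perturbative renormalization of
massless $\phi^4_4$ with flow equations. \emph{Commun. Math. Phys.} 161:515,
1994.

\bibitem[KKS92]{KKS} G.~Keller, Ch.~Kopper and M.~Salmhofer. Perturbative
renormalization and effective Lagrangians in $\phi^4_4$. \emph{Helv. Phys. Acta}
65:32, 1992.

\bibitem[KM02]{KM} Ch.~Kopper and F.~Meunier. Large momentum bounds from flow
equations. \emph{Ann. Henri Poincar\'e} 3:435, 2002.

\bibitem[KMu09]{KMu} Ch.~Kopper and V.~F. M\"uller. Renormalization of
spontaneously broken SU(2) Yang--Mills theory with flow equations. \emph{Rev.
Math. Phys.} 21:781, 2009.

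\bibitem[Pol84]{Pol} J.~Polchinski. Renormalization and effective Lagrangians.
\emph{Nucl. Phys. B} 231:269, 1984.

\bibitem[Wet93]{Wet} C.~Wetterich. Exact evolution equation for the effective
potential. \emph{Phys. Lett. B} 301:90, 1993.

\end{thebibliography}
\end{document}
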